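# The Boltzmann–Sinai Ergodic Hypothesis for Hard Balls with Internal States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N\ge2$ hard balls of masses $m_1,\dots,m_N$ and radius $r$ on $\mathbb T^\nu$, $\nu\ge2$, together with a passive internal state that is transformed at every collision. For every choice of the parameters, and for arbitrary measure preserving transformations attached to the pairs of balls and commuting for disjoint pairs, the joint flow is ergodic, and even K-mixing, as soon as the transformations have no common non-trivial invariant set. The same criterion holds for phases that depend on the point of contact. The Boltzmann–Sinai Hypothesis is the case of a one-point state space. We also prove ergodicity on every recurrent regular cover of the configuration space, and an analogue of Furstenberg's theorem for collision sequences.

Primary subject classification: 37D50. Secondary: 37A25.

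## §1. Introduction

This paper extends the Boltzmann–Sinai Ergodic Hypothesis from the hard ball flow to systems driven by that flow.

The hypothesis says that $N$ elastic balls on a torus form an ergodic system once the trivial first integrals are fixed. Sinai proved it for two disks [Sin(1970)]. The Theorem on Local Ergodicity [S-Ch(1987)], [K-S-Sz(1990)], [B-Ch-Sz-T(2002)] opened the way to more balls. Simányi proved full hyperbolicity for all parameters in [Sim(2002)]. In [Sim(2009)] he proved ergodicity for all parameters under the Chernov–Sinai Ansatz, and in [Sim(2013)] he removed that assumption.

Suppose now that the balls carry colors, spins or phases, which change at collisions without affecting the motion. If the collisions were independent random events, Kakutani's random ergodic theorem [Ka(1951)] would make the joint system ergodic whenever the transformations of the internal state generate an ergodic action. Meilijson [Me(1974)] obtained K-mixing for walks on $\mathbb Z$. For deterministic driving such a criterion can fail, even over a Bernoulli system, since the cocycle may be a coboundary. We show that it holds for every hard ball system.

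Let $\mathbf Q$ be the configuration space. As in [Sim(2009)], we always assume that $\operatorname{int}\mathbf Q$ is connected. Let $\mathbf Q^*\subset\mathbf Q$ consist of the configurations in which no ball has more than one contact. Let $\Gamma_{ij}\subset\mathbf Q^*$ be the set where the balls $i$ and $j$ touch, and let $n(q)$ be the unit normal of this contact, that is, the direction of the line of centers.

**Definition 1.1.** Let $G$ be a countable group. A *collision rule* consists of

* a principal $G$-covering $P\to\mathbf Q^*$, not necessarily connected, and
* continuous, fiber preserving maps $\tau_{ij}$ of $P|_{\Gamma_{ij}}$ that commute with $G$ and satisfy $\tau_{ij}\tau_{kl}=\tau_{kl}\tau_{ij}$ over $\Gamma_{ij}\cap\Gamma_{kl}$.

The rule is *generating* if any two points of $P$ can be joined by a chain of paths and jumps $\tau_{ij}^{\pm1}$.

A rule lifts the billiard flow $(\mathbf M,\{S^t\},\mu)$ to a flow $\hat S^t$ on a $G$-extension $\hat{\mathbf M}$. The point of $P$ follows the trajectory continuously between collisions, and jumps by $\tau_{ij}$ at each $(i,j)$ collision. If $G$ acts on a measure space $Y$, we obtain the *extended flow* on $\mathbf M_Y=(\hat{\mathbf M}\times Y)/G$.

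There are two basic examples.

1. Take $P=\mathbf Q^*\times G$ and elements $g_{ij}\in G$ that commute for disjoint pairs. Then $\mathbf M_Y=\mathbf M\times Y$, and an $(i,j)$ collision replaces $y$ by $g_{ij}y$. The rule is generating exactly when the $g_{ij}$ generate $G$. The commutation is automatic if $g_{ij}$ involves only the states of the balls $i$ and $j$.
2. Take $P$ connected and $\tau_{ij}=\mathrm{id}$. This is the billiard on a regular cover of $\mathbf Q^*$. It records, for instance, the relative displacements of the balls or the braid that a system of disks weaves.

**Theorem.** *Let $N\ge2$, $\nu\ge2$ and $(m_1,\dots,m_N;r)$ be arbitrary. Statements (i)–(iii) hold for every generating collision rule.*

*(i) Let $G$ act by measure preserving maps on a standard probability space $Y$. The extended flow is ergodic if and only if the action is ergodic, and in that case it is K-mixing. If, moreover, $Y$ is a compact group on which $G$ acts by translations, the extended flow is Bernoulli.*

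*(ii) Let $G$ act ergodically by measure preserving maps on a standard $\sigma$-finite space $Y$. The extended flow is either completely dissipative, or conservative and ergodic. In particular, the billiard flow on every connected $\mathbb Z$-cover of $\mathbf Q^*$ is ergodic.*

*(iii) Let $G$ act linearly on $\mathbb R^k$ and preserve no probability measure on $\mathbb{RP}^{k-1}$. Then the largest Lyapunov exponent of the associated linear cocycle is strictly greater than the smallest one.*

*(iv) Let $\phi_{ij}$ be Lipschitz functions of the contact normal with values in $\mathbb T^k$. Let each $(i,j)$ collision translate a point of $\mathbb T^k$ by $\phi_{ij}(n)$. The resulting flow on $\mathbf M\times\mathbb T^k$ is ergodic if and only if the values $\phi_{ij}(n(q))$, $q\in\Gamma_{ij}$, $i<j$, generate a dense subgroup. In that case it is Bernoulli.*

**Remark 1.2.** When $Y$ is a point, (i) is the result of [Sim(2009)] and [Sim(2013)]. We use the results of those papers and do not reprove them. As there, no parameter value is exceptional. No genericity is required of the rule either.

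**Remark 1.3.** The study of group extensions through their stable and unstable manifolds goes back to Brin [Br(1975)]. For planar Lorentz gases, the passage from recurrence to ergodicity is due to Simányi [Sim(1989)] and Lenci [Len(2003)]; see [C-L(2026)] for K-mixing. Part (iii) is modeled on Furstenberg's theorem [F(1963)] and uses Ledrappier's method [Led(1986)].

**Remark 1.4.** In (iv) the torus cannot be replaced by an arbitrary compact group. Let $N=\nu=2$, and let $\phi(n)\in O(2)$ be the reflection across $n^\perp$. These reflections generate a dense subgroup, yet $g^{-1}v$ is a first integral on $\mathbf M\times O(2)$. We do not settle whether integrals of this kind are the only obstruction. In particular, the ergodicity of the frame flow is not proved here.

**The Organization of the Paper.** In §2 we state the published results that we need. In §3 we prove Main Lemma 3.1: a function on $\hat{\mathbf M}$ that is constant along the lifted stable and unstable manifolds is constant. Ergodicity of the base flow is not enough for this. We use the finer fact, extracted from [Sim(2009)], that the points where local ergodicity may fail do not separate the phase space even locally, apart from the collision-free orbits. Parts (i)–(iii) are derived in §4.

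Part (iv) needs another idea, since the phase now varies along stable manifolds. The Appendix shows that this variation is Lipschitz with a square integrable constant, however weak the hyperbolicity. In §5 we deduce that an eigenfunction cannot jump across the manifold of tangential collisions. We then compare one almost tangential collision with two of them, and obtain $\phi^2=\phi$.

## §2. Prerequisites

We use the standard reductions and the terminology of §2 of [Sim(2009)]. Thus $d=\nu(N-1)$, and $\mathbf Q$ is a flat $d$-torus with the mass metric, from which spherical cylinders $C_{ij}$ are removed. The cylinder $C_{ij}$ has generator space $A_{ij}$, base space $L_{ij}=A_{ij}^\perp$ of dimension $\nu$, and radius $r_{ij}$. The normal $n(q)\in L_{ij}$ points into $\mathbf Q$. Every $\Gamma_{ij}$ is non-empty, because relabeling the balls preserves $\mathbf Q$. We put
$$\mathbf M^\circ=\operatorname{int}\mathbf Q\times\mathbb S^{d-1}.$$

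A *singularity* is a tangential collision, or two simultaneous contacts of one ball. A non-singular orbit segment is *sufficient* if its neutral space is spanned by the velocity. An orbit with one simple singularity is sufficient if both of its branches are.

The open set $\mathbf M^\#$ consists of the points with infinitely many non-tangential collisions in both time directions. Every other point moves along a straight line forever.

The Chernov–Sinai Ansatz says that almost every singular reflection has a non-singular, sufficient forward orbit. By [Sim(2013)] the Ansatz holds, and the flow $S^t$ is fully hyperbolic and Bernoulli.

### Local invariant manifolds

A *local stable manifold* is a connected hypersurface of $\operatorname{int}\mathbf Q$, supplied with unit normals as velocities, with two properties. All its points have non-singular forward orbits. The $\delta q$-length of the $S^t$-image of any compact curve in it is non-increasing in $t$ and tends to zero exponentially. Local unstable manifolds are defined by time reversal.

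Both kinds of manifolds pass through almost every point, and both families are absolutely continuous [K-S(1986)], [S-Ch(1987)].

The tangent space of a local stable manifold at $x=(q,v)$ is
$$E^s(x)=\{(\delta q,-B(x)\delta q):\ \delta q\perp v\}.$$
Here $0\le B(x)\le1/t_1$, where $t_1$ is the time until the next collision. The operator $B(x)$ is continuous on the set of points of $\mathbf M^\circ$ with non-singular forward orbit. It is positive definite if that orbit is sufficient.

We write $r^s(x)$ for the inner radius at $x$ of the maximal local stable manifold.

### The Theorem on Local Ergodicity

The next result is Theorem 5 of [S-Ch(1987)]. See also Theorem 3.6 and Corollary 3.12 of [K-S-Sz(1990)], and Theorem 4.4 of [B-Ch-Sz-T(2002)]. We state it in the form in which it is proved there, by Hopf chains: the ergodic averages enter only through the three invariance properties below.

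**Theorem 2.1.** *Let $x_0\in\mathbf M^\#\cap\mathbf M^\circ$ be sufficient, with at most one singularity, which is simple. Suppose that a measurable function near $x_0$ is, off a null set, constant along local stable manifolds, local unstable manifolds and orbit segments. Then it is almost everywhere constant near $x_0$.*

We also need the tail bound from that proof, Lemmas 5.4 and 6.1 of [K-S-Sz(1990)], transferred to a cross section inside a free flight.

**Theorem 2.2.** *Let $x_0\in\mathbf M^\circ$ have a non-singular, sufficient forward orbit, and let $D$ be a small enough cross section of the flow through $x_0$. For every $\epsilon>0$ there is an $n_0$ with the following property. If $K\subset D$ is compact and its orbits are non-singular up to their $n_0$-th collision, then for all small $\delta$*
$$\operatorname{vol}\{x\in K:\ r^s(x)<\delta\}\le\epsilon\delta .$$

### Slim sets and exceptional manifolds

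A set is *slim* if it is covered by countably many closed null sets of topological codimension at least two. Removing a closed slim set from a connected open set leaves it connected. The points with more than one singularity, or with a non-simple one, form a slim set. See 2.9–2.16 in [Sim(2009)].

**Theorem 2.3** ([Sim(2009)], §4 and Main Lemma 3.5). *There are a slim set $S_1$ and countably many smooth hypersurfaces $J_i$ in $\mathbf M^\#\cap\mathbf M^\circ$ such that:*

*(a) every point of $\mathbf M^\#\cap\mathbf M^\circ$ outside $S_1\cup\bigcup_iJ_i$ satisfies the hypotheses on $x_0$ in Theorem 2.1;*

*(b) every non-empty open part of each $J_i$ contains a point at which a non-singular, sufficient orbit segment begins or ends.*

In [Sim(2009)], assertion (b) is proved by contradiction for a hypersurface that separates ergodic components. The separation serves there only to conclude that the hypersurface has no sufficient point, and the contradiction is derived from this. The inductive hypotheses of that section hold by [Sim(2013)].

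### The lifted stable relation

For $p,p'\in\hat{\mathbf M}$ write $p\sim_sp'$ if, for some $t$, the points $\hat S^tp$ and $\hat S^tp'$ lie on one connected lift of a local stable manifold. Define $\sim_u$ in the same way. Both relations are preserved by the flow.

A function is *$s$-invariant* if there is a set of full measure on which $p\sim_sp'$ implies equality of its values. We define *$u$-invariance* similarly.

**Lemma 2.4.** *Let $p\sim_sp'$, and let $q(t)$ be the configuration of $\hat S^tp$. There is a $c>0$ such that, for all large $t$ with $\operatorname{dist}(q(t),\partial\mathbf Q)\ge t^{-2}$, the points $\hat S^tp$ and $\hat S^tp'$ lie on the same sheet over a ball in $\mathbf M^\circ$, at distance at most $e^{-ct}$.*

**Proof.** Join the two points by a curve in a lifted local stable manifold. All orbits from this curve have the same collisions, up to the order of collisions of disjoint pairs. The maps $\tau_{ij}$ are continuous and commute for such pairs. Hence the image of the curve is a continuous lifted curve whenever it is clear of the boundary.

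Its $\delta q$-length is exponentially small, so it is clear of the boundary at the times in question. At those times $B\le2t^2$ along the curve, which bounds the variation of the velocity. ∎

## §3. Functions Constant Along the Invariant Manifolds

Fix a generating collision rule.

**Main Lemma 3.1.** *Every measurable function $\sigma:\hat{\mathbf M}\to\mathbb R$ that is both $s$-invariant and $u$-invariant is almost everywhere constant.*

The proof is divided into three lemmas, after a preliminary reduction.

We may assume that $\sigma$ is bounded. Let $\Omega_0$ be a set of full measure on which both invariance properties hold. Let $\Omega$ be the flow-invariant set of those $p$ for which $\hat S^tp\in\Omega_0$ for almost every $t$. For $\chi\in C_c^\infty(\mathbb R)$ the function
$$p\mapsto\int\chi(t)\,\sigma(\hat S^tp)\,dt$$
has both invariance properties on $\Omega$ and is smooth along orbits. Such functions approximate $\sigma$. We may therefore assume that $\sigma$ itself is of this form.

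**Lemma 3.2.** *The function $\sigma$ is flow-invariant.*

**Proof.** This is the usual argument for contact flows; compare [K-B(1994)]. Work on one sheet over a small flow box in $\mathbf M^\circ$. The form $\alpha=\langle v,dq\rangle$ vanishes on the local invariant manifolds and equals $1$ on the generator of the flow. The form $d\alpha$ is symplectic on the space of orbit segments in the box. Let $W^s$ and $W^u$ be the projections of the local invariant manifolds to this space.

Almost all segments lie in compact sets $\Lambda$ of segments from $\Omega$ on which $W^s$ and $W^u$ have uniform size, are uniformly transversal, and vary continuously in the $C^1$ topology. By absolute continuity, almost every $\ell\in\Lambda$ is a density point of $\Lambda$ in both $W^s(\ell)$ and $W^u(\ell)$.

Choose vectors $e^s,e^u$ tangent to these leaves at $\ell$ with $d\alpha(e^s,e^u)\ne0$. For small $\epsilon$ choose points
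$$\ell_1=\ell+\epsilon e^s+o(\epsilon)\in\Lambda\cap W^s(\ell),\qquad \ell_2=\ell+\epsilon e^u+o(\epsilon)\in\Lambda\cap W^u(\ell).$$
By absolute continuity again, we can arrange that the segment $W^u(\ell_1)\cap W^s(\ell_2)$ also lies in $\Omega$.

Lift this quadrilateral along the invariant manifolds, starting at $p\in\ell$. By Stokes' theorem the lift ends at $\hat S^\Delta p$, where
$$|\Delta|=\epsilon^2|d\alpha(e^s,e^u)|+o(\epsilon^2).$$
All vertices are in $\Omega$. Hence $\sigma(\hat S^\Delta p)=\sigma(p)$ for arbitrarily small $\Delta\neq0$. The derivative of $\sigma$ along the flow therefore vanishes almost everywhere. ∎

**Lemma 3.3.** *Over $\mathbf M^\#\cap\mathbf M^\circ$, the function $\sigma$ agrees almost everywhere with a locally constant function.*

**Proof.** Consider one sheet over a small open ball $U\subset\mathbf M^\#\cap\mathbf M^\circ$. Let $I$ be the set of points of $U$ near which $\sigma$ is not almost everywhere constant. It is closed in $U$. Lemma 3.2 and Theorems 2.1 and 2.3(a) give
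$$I\subset S_1\cup\bigcup_iJ_i .$$

We claim that $I\cap J_i$ is nowhere dense in $J_i$. The property in Theorem 2.3(b) is open, and a slim set cannot cover an open part of a hypersurface. So every open part of $J_i\cap U$ contains a sufficient point with at most one singularity, which is simple. By Theorem 2.1 such a point is not in $I$. This proves the claim.

A closed nowhere dense subset of a hypersurface has topological codimension at least two in $\mathbf M$. Thus $I$ is slim, and $U\setminus I$ is connected and has full measure in $U$. It follows that $\sigma$ is almost everywhere constant on $U$. ∎

From now on we use the locally constant version of $\sigma$.

**Lemma 3.4.** *The function $\sigma$ is almost everywhere constant over each connected component $P'$ of $P$.*

**Proof.** Call $v$ *irrational* if the lines with direction $v$ are dense in the $d$-torus. Almost every $v$ is irrational. A dense line cannot avoid the open cylinders, so $\operatorname{int}\mathbf Q\times\{v\}\subset\mathbf M^\#$. The part of $P'$ over $\operatorname{int}\mathbf Q$ is connected. Hence $\sigma(\cdot,v)$ has a single value $c(v)$ there.

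Take a configuration $q_0$ with exactly one contact, and let $n$ be its normal. Let $v,v'$ be irrational directions in one of the two open hemispheres $\{\pm\langle v,n\rangle>0\}$. Join them by an arc inside that hemisphere. If $q\in\operatorname{int}\mathbf Q$ is close enough to $q_0$, every line through $q$ with direction on this arc enters the cylinder. So $\{q\}$ times the arc lies in $\mathbf M^\#$, and $c(v)=c(v')$.

Since $\nu\ge2$, a nearby boundary point has a normal $n'\ne\pm n$. Each hemisphere of $n'$ meets both hemispheres of $n$. Therefore $c$ is constant. ∎

**Finishing the proof of Main Lemma 3.1.** Suppose that a jump $\tau_{ij}$ leads from a component $P'$ to a component $P''$. By continuity it does so over an open part of $\Gamma_{ij}$, hence for a set of orbits of positive measure. By Lemma 3.2 the constants belonging to $P'$ and $P''$ agree. Since the rule is generating, all the constants agree. ∎

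## §4. Proof of Ergodicity. Parts (i)–(iii)

We regard functions on $\mathbf M_Y$ as $G$-invariant functions $F(p,y)$ on $\hat{\mathbf M}\times Y$. The Main Lemma and Fubini's theorem give the following principle.

**(4.1)** *If $G$ is ergodic on $Y$, and $F(\cdot,y)$ is $s$-invariant and $u$-invariant for almost every $y$, then $F$ is constant.*

Indeed, $F$ is then a $G$-invariant function of $y$ alone.

A *test function* is a finite sum of functions of the form $\varphi(x)\mathbf 1_A(y)$, each written in a trivialization over a ball in $\mathbf M^\circ$. Here $\varphi$ is Lipschitz with compact support in the ball, and $A$ has finite measure. Test functions are dense in $L^1(\mathbf M_Y)$. By Lemma 2.4, a test function $F$ satisfies
$$|F(\hat S^tp,y)-F(\hat S^tp',y)|=O(e^{-ct})\qquad(p\sim_sp',\ t\to\infty).\tag{4.2}$$
The analogous estimate holds for $\sim_u$ as $t\to-\infty$.

### Proof of (i)

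A $G$-invariant function on $Y$ is a first integral, so ergodicity of the action is necessary. Assume it, and let $\Phi$ be a time-$t$ map of the extended flow, $t>0$.

Let $F$ be a real test function. For almost every $a\in\mathbb R$, the measures of the sets $\{|F-a|\le n^{-2}\}$ are summable in $n$, as one sees by integrating in $a$. For such $a$, almost every point satisfies $|F\circ\Phi^n-a|>n^{-2}$ for all large $|n|$.

Let $\xi$ be a partition generated by finitely many sets $\{F>a\}$ of this kind. By (4.2), outside a null set, the forward $\xi$-names of $(p,y)$ and $(p',y)$ eventually agree whenever $p\sim_sp'$. So every forward tail event of $\xi$ is $s$-invariant. Likewise every backward tail event is $u$-invariant.

The two tail $\sigma$-algebras of a finite-state stationary process coincide modulo null sets, since both equal its Pinsker algebra [Ro(1967)]. By (4.1) they are trivial. Thus $\xi$ generates a K-factor of $\Phi$.

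An increasing sequence of such partitions generates the whole $\sigma$-algebra, and an inverse limit of K-automorphisms is a K-automorphism [Ro(1967)]. This proves K-mixing.

The last assertion of (i) follows from Rudolph's theorem [Ru(1978)]: a weakly mixing compact group extension of a Bernoulli automorphism is Bernoulli. ∎

### Proof of (ii)

Let $F_1\ge0$ be a test function. The two sets
$$\Big\{\int_0^\infty F_1(\hat S^tp,y)\,dt=\infty\Big\},\qquad\Big\{\int_{-\infty}^0F_1(\hat S^tp,y)\,dt=\infty\Big\}$$
coincide modulo null sets. Both are the part of the conservative set swept out by $\{F_1>0\}$. By (4.2) the first is $s$-invariant and the second is $u$-invariant. By (4.1) they are null or of full measure.

If they are null for every $F_1$, the flow is completely dissipative. Otherwise it is conservative, and we fix an $F_1$ for which they have full measure.

Let $F$ be any test function. By Hopf's ratio theorem the quotient
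$$\int_0^TF(\hat S^tp,y)\,dt\Big/\int_0^TF_1(\hat S^tp,y)\,dt$$
has almost everywhere the same limit for $T\to\infty$ and for $T\to-\infty$. By (4.2) and (4.1) this limit is constant, hence equal to $\int F/\int F_1$. Consequently every invariant set $E$ satisfies
$$\int_EF=\frac{\int_EF_1}{\int F_1}\int F$$
for all test functions $F$. So $\mathbf 1_E$ is constant, and the flow is ergodic.

Before treating $\mathbb Z$-covers we describe the time-one cocycle. Take a finite semi-algebraic triangulation of $\mathbf Q$, compatible with $\mathbf Q^*$ and the $\Gamma_{ij}$. Trivialize $P$ over each open cell of $\mathbf Q^*$. Then
$$\hat S^1(x,g)=(S^1x,A(x)g).$$
A straight segment of length at most one changes cells a bounded number of times. The changes of cell and the jumps $\tau_{ij}$ contribute only finitely many elements of $G$. The number of collisions in unit time is integrable. Hence $A(x)$ has integrable word length with respect to a finite subset of $G$.

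For a $\mathbb Z$-cover, time reversal gives $\int A\,d\mu=0$. An integrable real cocycle with zero mean over an ergodic map is recurrent [A(1976)]. So the flow on the cover is conservative, and therefore ergodic. ∎

### Proof of (iii)

By the preceding description of $A$, the functions $\log\|A^{\pm1}\|$ are integrable. Suppose that the extreme exponents coincide.

Consider the factor generated by the stationary sequence $A_n=A\circ S^n$, $n\in\mathbb Z$. By compactness of the fiber, there is a family of probability measures $m_x$ on $\mathbb{RP}^{k-1}$, measurable with respect to this factor, such that $m_{S^1x}=A(x)m_x$.

Ledrappier's theorem [Led(1986)] states that, when the extreme exponents coincide, every such family is measurable with respect to $(A_n)_{n\ge0}$. Applied to the inverse cocycle, it also gives measurability with respect to $(A_n)_{n<0}$.

Put $\sigma(x,g)=g^{-1}m_x$. This function is $\hat S^1$-invariant. We show that it is $s$-invariant.

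By the Borel–Cantelli lemma, almost every orbit is, at all large integer times $n$, at distance at least $n^{-2}$ from the cells of positive codimension. Let $(x,g)\sim_s(x',g')$, with both points typical. By Lemma 2.4, their images under $\hat S^n$ have the same $G$-coordinate for all large $n$. Hence $A_n(x)=A_n(x')$ for all large $n$, and so $m_{S^nx}=m_{S^nx'}$. Thus $\sigma$ is $s$-invariant. Symmetrically, it is $u$-invariant.

Apply the Main Lemma to the $\sigma$-integrals of a dense sequence of continuous functions on $\mathbb{RP}^{k-1}$. It shows that $\sigma$ is almost everywhere equal to one measure. Since $\sigma(x,g)=g^{-1}\sigma(x,e)$, this measure is $G$-invariant. This contradicts the assumption. ∎

## §5. Tangential Collisions. Part (iv)

**Proposition 5.1.** *Let $\phi=(\phi_{ij})$ be Lipschitz functions of the normal with values in the unit circle, and let $\omega\in\mathbb R$. Suppose that a measurable function $\sigma\not\equiv0$ on $\mathbf M$ satisfies*
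$$\sigma(S^tx)=e^{i\omega t}\phi(n_1)\cdots\phi(n_l)\,\sigma(x),\tag{5.2}$$
*where $n_1,\dots,n_l$ are the normals of the collisions on $S^{[0,t]}x$. Then $\phi_{ij}(n(q))=1$ for all $q\in\Gamma_{ij}$.*

**Proof.** We may assume that (5.2) holds for all $t\ge0$ on an invariant set of full measure. By ergodicity we may also assume that $|\sigma|=1$.

By the Ansatz and its time reversal, almost every tangential reflection $x_*$ has non-singular, sufficient forward and backward orbits. The configurations of these reflections are dense in $\Gamma_{ij}$. It is therefore enough to prove that $\phi(n)=1$ at such an $x_*$. We may assume that it has a single contact and non-zero relative velocity.

**Step 1. Coordinates.** Write $L=L_{ij}$, $A=A_{ij}$ and $\rho=r_{ij}$. Consider the oriented lines near the line of $x_*$. Each has a point of closest approach to the axis of the cylinder,
$$q=q_A+(\rho+s)n,\qquad n\in L,\quad|n|=1,\quad n\perp v.$$
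We use $\ell=(y,s)$, with $y=(q_A,v,n)$, as coordinates, and fix a smooth chart for $y$.

For a small fixed $a>0$ put
$$\sigma^\pm(\ell)=e^{\mp i\omega a}\sigma(q\pm av,v).$$
If $s>0$, the line misses the cylinder, and $\sigma^+(\ell)=\sigma^-(\ell)$.

If $s<0$, define $\theta>0$ by $\cos\theta=1+s/\rho$. Put $u=v_L/|v_L|$. The collision normal is $n\cos\theta-u\sin\theta$. The reflected line has the same coordinate $s$. Its pair $(u,n)$ is rotated by the angle $2\theta$, and its $q_A$ is shifted by $-2\rho\sin\theta\,v_A/|v_L|$.

Let $\Psi_t$ be the smooth flow in the variable $y$ that rotates $(u,n)$ by the angle $t$ and shifts $q_A$ by $-\rho t\,v_A/|v_L|$. The reflection then has the form $(y,s)\mapsto(y',s)$, where
$$y'=\Psi_{2\theta}y+O(\theta^3),\qquad\sigma^+(y',s)=\big(\phi(n(y))+O(\theta)\big)\,\sigma^-(y,s).\tag{5.3}$$
It preserves the Liouville measure on lines.

**Step 2. Variation along the leaves.** Choose a compact set in $\mathbf M^\circ$ of measure greater than $1/2$ on which $\sigma$ is continuous. By Birkhoff's theorem, any two typical orbits visit it simultaneously at arbitrarily large times. If they start at points $x,x'$ of one local stable manifold, the difference of the values of $\sigma$ tends to zero along these times. By (5.2),
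$$|\sigma(x)-\sigma(x')|\le C\sum_k|n_k(x)-n_k(x')|.$$

Let $W^s(\ell)$ be the projection to the space of lines of the local stable manifold of $(q+av,v)$. Let $W^u(\ell)$ be the projection of the local unstable manifold of $(q-av,v)$. By the theorem of the Appendix and its time reversal, there is a function $h\in L^2$ such that, for typical nearby lines,
$$\begin{aligned}|\sigma^+(\ell)-\sigma^+(\ell')|&\le h(\ell)\operatorname{dist}(\ell,\ell')&&(\ell'\in W^s(\ell)),\\|\sigma^-(\ell)-\sigma^-(\ell')|&\le h(\ell)\operatorname{dist}(\ell,\ell')&&(\ell'\in W^u(\ell)).\end{aligned}\tag{5.4}$$
Distances are measured inside the leaves. The time shifts involved in the projection only add a constant to $h$.

**Step 3. No jump across $s=0$.** At the line of $x_*$ the stable and unstable spaces are graphs, over all $\delta q\perp v$, of a negative definite and a positive definite operator. They are therefore complementary. Since $ds=\langle\delta q,n\rangle$, they contain vectors $e^s$ and $e^u$ with $ds(e^s)=ds(e^u)=1$.

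Fix a large constant $K$. Then take the neighborhood so small that all tangent spaces of the leaves are very close to these two spaces. Let $y$ range over a small ball in it.

Call a line *good* if it is typical in the sense of (5.4), both of its leaves have inner radius at least $K^2\delta$, and $h\le\delta^{-3/4}$ at it. We claim that, as $\delta\to0$,
$$\operatorname{vol}\{(y,s)\text{ not good}:\ |s|\le3K\delta\}=o(\delta).\tag{5.5}$$

The condition on $h$ fails on a set of volume $O(\delta^{3/2})$. Given $\epsilon>0$, take $n_0$ from Theorem 2.2 and its time reversal. The points $y$ for which the line $(y,0)$ has no further singularity during $n_0$ collisions in either direction form an open set of full measure. Choose a compact subset of it whose complement has measure less than $\epsilon$. Theorem 2.2 applies to a fixed thin layer over this compact set. Hence the left side of (5.5) is at most $C\epsilon\delta$ for small $\delta$, with $C$ independent of $\epsilon$. This proves the claim.

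Let $V(y)$ be the ball of radius $3\delta$ about $(y,0)$. Let $V'(y)$ be the ball of radius $\delta$ about $(y,0)+K\delta(e^s+e^u)$. For good lines $\ell\in V(y)$ and $w\in V'(y)$, the intersections
$$W^u(\ell)\cap W^s(w),\qquad W^s(\ell)\cap W^u(w)$$
exist. They lie within $K\delta/2$ of $(y,0)+K\delta e^u$ and of $(y,0)+K\delta e^s$, respectively. So they lie, like $w$, in the region $s>0$, where $\sigma^+=\sigma^-$.

By absolute continuity these intersections are typical for almost every pair $(\ell,w)$. Hence (5.4) gives, for both signs,
$$|\sigma^\pm(\ell)-\sigma^+(w)|\le C\delta^{1/4}.$$

Let $b_0(y)$ be the average of $\sigma^+$ over $V'(y)$. By (5.5),
$$\int\frac1{\operatorname{vol}V(y)}\int_{V(y)}|\sigma^\pm(\ell)-b_0(y)|\,d\ell\,dy\longrightarrow0 .$$
Let $b(y)$ be the average of $b_0$ over the $\delta$-ball about $y$. For $|\tilde y-y|\le\delta$, the quantity $|\sigma^\pm(y,s)-b(\tilde y)|$ is at most a constant times the average of $|\sigma^\pm(y,s)-b_0|$ over the $2\delta$-ball about $y$. By Fubini's theorem,
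$$\sup_{|\tilde y-y|\le\delta}|\sigma^\pm(y,s)-b(\tilde y)|\longrightarrow0\tag{5.6}$$
in probability, when $y$ is uniform in a slightly smaller ball and $s$ is uniform in $(-\delta,\delta)$. In particular $|b|\to1$ in probability.

**Step 4. One collision against two.** For $-\delta<s<0$ we have $\theta=O(\sqrt\delta)$, and so $\theta^3=o(\delta)$. Combining (5.3) with (5.6), we get
$$b(\Psi_ty)-\phi(n(y))\,b(y)\longrightarrow0\tag{5.7}$$
in probability. Here $t=2\theta$ ranges over an interval $(0,t_\delta)$ with density comparable to $t/t_\delta^2$. The convergence in probability persists when $t$ has any density bounded by $C/t_\delta$.

Take $t_1,t_2$ independent and uniform in $(0,t_\delta/2)$. Apply (5.7) to the three pairs
$$(y,t_1),\qquad(\Psi_{t_1}y,t_2),\qquad(y,t_1+t_2).$$
The first two show that $b(\Psi_{t_1+t_2}y)$ is asymptotic to $\phi(n(y))^2b(y)$. The third shows that it is asymptotic to $\phi(n(y))b(y)$. Since $|b|\to1$, we obtain $\phi(n(y))=1$ for almost every $y$. By continuity the same holds at $x_*$. ∎

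### Proof of (iv)

If the values do not generate a dense subgroup, some non-trivial character of $\mathbb T^k$ equals $1$ on all of them. That character is a first integral.

Assume that they generate a dense subgroup. Expand an eigenfunction of the extended flow in the characters $\chi$ of $\mathbb T^k$. The coefficient of $\chi$ satisfies (5.2) with the functions $\bar\chi\circ\phi_{ij}$. By Proposition 5.1 it vanishes unless $\chi$ is trivial.

So the eigenfunction is a function on $\mathbf M$, and it is constant because $S^t$ is mixing. Thus the extended flow is weakly mixing. By Rudolph's theorem it is Bernoulli. This completes the proof of the Theorem. ∎

## Appendix. The Variation of the Collision Normals

For two points $x,x'$ of one local stable manifold, $n_k(x)$ and $n_k(x')$ denote the normals at corresponding future collisions.

**Theorem.** *Let $x_0\in\mathbf M^\circ$ have a non-singular, sufficient forward orbit. There are a flow box $U\ni x_0$, a number $\delta_0>0$ and a function $h\in L^2(U)$, constant on the orbit segments of $U$, with the following property. For almost every $x\in U$, and every $x'$ joined to $x$ in a local stable manifold by a curve of $\delta q$-length $\delta\le\delta_0$,*
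$$\sum_{k\ge1}|n_k(x)-n_k(x')|\le h(x)\,\delta .$$

**Proof.** Near $x_0$ we have $c\le B\le c^{-1}$ for some $c>0$. Well inside this neighborhood choose a flow box $U=S^{(-a,0)}D$ containing $x_0$, where $D$ is a cross section. Let $t_0<t_1<\cdots$ be the positive times at which the orbit of $x$ hits $D$.

The length of the image of the joining curve never increases. If $\delta_0$ is small, each complete passage through $U$ multiplies it by at most $e^{-ca}$. So its length at time $t_j$ satisfies
$$\delta_j\le e^{-caj}\delta .$$

Lift the two trajectories to Euclidean space, continuously along the joining curve, and put $\Delta(t)=q'(t)-q(t)$. Along the curve the velocity is orthogonal to $dq$, and at time $t_j$ it varies by at most $\delta_j/c$. Therefore
$$|\langle v(t_j),\Delta(t_j)\rangle|\le\delta_j^2/c.\tag{A.1}$$

We now compare the actions of the two trajectories over $[t_j,t_{j+1}]$. Each ball undergoes its collisions in the same order on both. Consider one free flight of one ball. Let $w$ be its velocity on the first trajectory, and let $z'$ and $T'$ be its displacement and duration on the second. Then
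$$\frac{|z'|^2}{2T'}\ge\langle w,z'\rangle-\frac12|w|^2T'.$$
For the displacement and duration on the first trajectory, equality holds.

Subtract these two relations, multiply by the mass, and sum over all flights of all balls. The left side vanishes, since both trajectories have the same energy. On the right side we sum by parts. The terms containing the collision times cancel by conservation of energy. What remains is
$$0\ge\langle v(t_{j+1}),\Delta(t_{j+1})\rangle-\langle v(t_j),\Delta(t_j)\rangle-\sum_k\lambda_k\rho_k\langle n_k,n_k'-n_k\rangle .$$
Here $k$ runs over the collisions in $(t_j,t_{j+1})$, and $\rho_k$ is the radius of the cylinder. The vector $\lambda_kn_k$, with $\lambda_k=2|\langle v,n_k\rangle|$, is the jump of the velocity on the first trajectory.

Since $\langle n_k,n_k'-n_k\rangle=-\frac12|n_k-n_k'|^2$, inequality (A.1) yields
$$\sum_k\lambda_k|n_k-n_k'|^2\le C\delta_j^2.\tag{A.2}$$

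For $z\in D$, let $R(z)$ be the sum of $1/\lambda_k$ over the collisions before the first return of $z$ to $D$. The invariant measure of the collision map is $|\langle v,n\rangle|\,dq\,dv$, and distinct excursions from $D$ are disjoint. Hence
$$\int_DR\le C\int_{\partial\mathbf Q}\int_{\mathbb S^{d-1}}\frac{|\langle v,n\rangle|}{2|\langle v,n\rangle|}\,dv\,dq<\infty .$$

By (A.2) and the Cauchy–Schwarz inequality, the assertion holds with
$$h(x)=C\sum_{j\ge0}e^{-caj}\sqrt{R(S^{t_j}x)} .$$
The return map of $D$ preserves measure, so $h\in L^2(U)$. ∎
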